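\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\COC}{\mathbf{COC}}
\newcommand{\PhiCOC}{\Phi\textup{-}\COC}
\newcommand{\Sys}{\mathbf{Sys}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator*{\colim}{colim}

\title{Tensor products of locally small cocomplete categories}
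\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A35, 18C15, 18C35, 18N15}

\begin{document}

\begin{abstract}
The locally small categories with colimits of shapes in a class $\Phi$ are the pseudoalgebras for a pseudocommutative relative pseudomonad, and one might expect them to have tensor products. We show that they rarely do. If $\Phi$ is a class of non-empty categories that contains $\omega$, or whose members are countable with finite hom-sets, then tensor products exist if and only if every member of $\Phi$ is sifted. They fail to exist for finite coproducts, for pushouts, for coequalisers, and for every larger class. We then classify the locally presentable categories that have a tensor product with every locally small cocomplete category: they are those admitting a faithful functor, with both adjoints, to a retract of a presheaf category. Thus preorders have this property, while posets, pointed sets, abelian groups, and sheaves on the real line do not. Finally, we prove that complete categories always have tensor products when $\Phi$ is small.
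\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Categories with colimits behave in many respects like modules over a commutative ring. A functor of two variables that preserves colimits in each plays the part of a bilinear map, and Kelly showed that, for small categories, such functors are classified by a tensor product~\cite[\S6.5]{Kel82}. There is a similar tensor product of locally presentable categories~\cite{Bir84}. Two-dimensional monad theory accounts for Kelly's construction: the 2-monads describing colimits are lax-idempotent, hence pseudocommutative~\cite{LF11}, and the algebras for an accessible pseudocommutative 2-monad on $\Cat$ form a monoidal bicategory~\cite{HP02,Bou17}.

\subsection*{Tensor products of pseudoalgebras}

These results leave out large categories that are not presentable. Relative pseudomonads~\cite{FGHW18} are designed for such matters of size. For a class $\Phi$ of small categories, the free $\Phi$-cocompletion is a pseudomonad relative to the inclusion $\Cat \hookrightarrow \CAT$ of small categories into locally small categories. Arkor, Saville, and Slattery identified its pseudoalgebras with the locally small $\Phi$-cocomplete categories~\cite[Theorem~7.14]{ASS25}. It is lax-idempotent, and so pseudocommutative by~\cite{Sla23}. One of the stated motivations of~\cite[\S1]{ASS25} is the expectation that, under suitable assumptions, the pseudoalgebras for a pseudocommutative relative pseudomonad carry a monoidal structure. The intended application is the tensor product of $\Phi$-cocomplete categories.

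That application depends on the following question. \emph{Do two locally small $\Phi$-cocomplete categories have a locally small tensor product?} One may always carry out Kelly's construction in a larger universe, as in~\cite{AFG26}, but one then gives up local smallness and leaves the 2-category of pseudoalgebras.

The closest earlier work concerns a question of Manes about monads on $\Set$. Goncharov and Schr\"oder~\cite{GS11}, and then Bowler, Goncharov, Levy, and Schr\"oder~\cite{BGLS13}, found pairs of monads with no tensor product. By passing to categories of algebras (cf.~\cite{Bra21}), one can extract from their examples a negative answer when $\Phi$ is the class of all small categories, and we claim no novelty for that bare fact. However, their examples rely on operations of unbounded arity. They do not bear on finite colimits, for instance, nor do they identify the shapes and the categories that are responsible for the failure.

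\subsection*{Existence and non-existence}

We prove three theorems. The two negative results among them come from a single family of cocomplete categories, constructed in Section~\ref{sec:test}.

First, in Section~\ref{sec:shapes}, we ask which classes $\Phi$ admit tensor products. When every member of $\Phi$ is sifted, the cartesian product serves as one. We show that this is essentially the only case. If $\Phi$ is a class of non-empty categories that contains the ordinal $\omega$, or whose members are countable with finite hom-sets, then tensor products exist if and only if every member of $\Phi$ is sifted (Corollary~\ref{dichotomy}). The negative half survives any enlargement of $\Phi$ (Theorem~\ref{non-existence}). So there is no tensor product for categories with finite coproducts, pushouts, coequalisers, finite colimits, or quotients by a fixed non-trivial group. In these cases, no general theorem on pseudocommutativity can supply the expected monoidal structure on the pseudoalgebras in $\CAT$.

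Second, in Section~\ref{sec:tensorable}, we take all small colimits and ask which categories are \emph{tensorable}, in that they have a tensor product with every locally small cocomplete category. We give a complete answer for locally presentable categories (Theorem~\ref{classification}). Such a category is tensorable if and only if it admits a faithful functor, with both adjoints, to a retract of a presheaf category, that is, to a retract of a free pseudoalgebra. No non-trivial locally presentable category with a zero object is tensorable, and a Grothendieck topos is tensorable only if it is itself such a retract. The theorem resembles Efimov's result that a presentable stable $\infty$-category is flat if and only if it is dualisable~\cite[\S5]{Efi24}, and we borrow from there the idea of testing a category against categories glued along accessible functors. The class we obtain is strictly larger than that of the retracts of presheaf categories.

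Finally, in Section~\ref{sec:complete}, we show that the expectation is correct for complete categories, provided that $\Phi$ is a small set (Theorem~\ref{complete}). In particular, the counterexamples for finite colimits could not have been found among categories monadic over $\Set$.

\subsection*{Future directions}

Our classification of shapes leaves two kinds of class undecided. The first consists of the empty category together with sifted categories. The second consists of classes with non-empty non-sifted members, none of which meets any of the three conditions of Theorem~\ref{non-existence}; such members must be infinite and simply connected. We also do not classify the tensorable categories that are not locally presentable, although our sufficient condition applies to them. It would be worthwhile to carry the results over to enriched categories and to $\infty$-categories.

\section{Background}

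\subsection{Size and notation}

We fix two universes, whose elements we call \emph{small} and \emph{large} sets. Ordinals and cardinals are small, and $\Set$ is the category of small sets. A locally small category has a large set of objects and small hom-sets. Unless we say otherwise, ``cocomplete'' and ``$\Phi$-cocomplete'' include local smallness.

For a small category $E$, we write $PE = [E\op, \Set]$, with Yoneda embedding $y$. For $F \in PE$ and a functor $X \colon E \to A$ into a cocomplete category, $F * X = \int^e F(e) \cdot X(e)$ is the weighted colimit. We use the basic theory of locally presentable categories freely~\cite{AR94}.

\subsection{Tensor products}

Let $\Phi$ be a class of small categories. As in~\cite{ASS25}, $\PhiCOC$ is the 2-category of $\Phi$-cocomplete categories, $\Phi$-cocontinuous functors, and natural transformations.

\begin{definition}
Let $A, B \in \PhiCOC$. A functor out of $A \times B$ is \emph{$\Phi$-bicocontinuous} if it preserves $\Phi$-colimits in each variable. A \emph{$\Phi$-tensor product} of $A$ and $B$ is a $\Phi$-bicocontinuous functor $\otimes \colon A \times B \to A \otimes B$, with $A \otimes B \in \PhiCOC$, such that precomposition with $\otimes$ is an equivalence from $\PhiCOC[A \otimes B, C]$ to the category of $\Phi$-bicocontinuous functors $A \times B \to C$, for each $C \in \PhiCOC$. We omit $\Phi$ when it is the class of all small categories.
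\end{definition}

Applied in the larger universe, Kelly's construction reads as follows.

\begin{theorem}[{\cite[Theorem~6.23 \& \S6.5]{Kel82}}]\label{kelly}
Let $A, B \in \PhiCOC$. Among presheaves of large sets on $A \times B$, let $\mathcal M$ be the full subcategory of those sending $\Phi$-colimits in each variable to limits. Then $\mathcal M$ is reflective. The closure $A \boxtimes B$ of the reflections $a \boxtimes b$ of the representables under $\Phi$-colimits in $\mathcal M$ has the universal property above with respect to all categories with $\Phi$-colimits, locally small or not.
\end{theorem}

In particular, if $A \boxtimes B$ is locally small, then it is a $\Phi$-tensor product.

\subsection{Admissible shapes}

A small category $K$ is \emph{$\Phi$-admissible} if every $\Phi$-cocomplete category has $K$-colimits and every $\Phi$-cocontinuous functor between such categories preserves them. The terminal category and the members of $\Phi$ are admissible. The usual formulae for colimits show that the following are also admissible.
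\begin{enumerate}
\item The codomain of a final functor with admissible domain.
\item The total category of an opfibration with admissible base and admissible fibres; in particular, the product of two admissible categories.
\item The union of an $\omega$-chain of admissible subcategories, provided that $\omega$ is admissible.
\end{enumerate}

\section{Test categories}\label{sec:test}

In this section we construct a cocomplete category in which each ordinal labels an operation that is invisible when interpreted in sets. In a tensor product these operations can become visible, and they then give a proper class of parallel morphisms.

Fix small categories $D$ and $E$, with $D$ non-empty, and a diagram $F \colon D\op \to PE$. For a functor $X$ from $E$ to a cocomplete category, let $\Gamma X$ be the $D\op$-indexed diagram $l \mapsto F_l * X$. The assignment $\Gamma$ is cocontinuous in $X$.

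\subsection{Systems}

\begin{definition}
A \emph{system} comprises
\begin{enumerate}
\item a functor $X \colon E \to \Set$ and a small set $Z$;
\item a functor $Y_\alpha \colon D\op \to \Set$ for each ordinal $\alpha$;
\item maps $p_\alpha \colon \Gamma X \to Y_\alpha$ and $q_\alpha \colon \lim Y_\alpha \to Z$ for each ordinal $\alpha$,
\end{enumerate}
such that the composite $q_\alpha \circ \lim p_\alpha \colon \lim \Gamma X \to Z$ is independent of $\alpha$. A morphism of systems is a family of maps $X \to X'$, $Y_\alpha \to Y'_\alpha$, $Z \to Z'$ commuting with each $p_\alpha$ and $q_\alpha$. These form a category $\Sys$. A system is \emph{bounded} if $p_\alpha$ is invertible for all sufficiently large $\alpha$. The \emph{test category} $\BB = \BB(F)$ is the full subcategory of bounded systems.
\end{definition}

\begin{lemma}\label{systems}
\leavevmode
\begin{enumerate}
\item If $S$ is bounded, then $\Sys(S, S')$ is small for every system $S'$.
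\item $\BB$ is cocomplete, and its inclusion into $\Sys$ preserves small colimits.
\item The functors $\Sys \to \Set$ sending a system to $X(e)$, to $Y_\alpha(l)$, and to $Z$ are represented by bounded systems $s_e$, $t_{\alpha,l}$, and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Whenever $p_\alpha$ is invertible in $S$, the component of a morphism at $Y_\alpha$ is determined by its component at $X$. Only a small set of components remains.

(2) Let $(S_i)$ be a small diagram in $\BB$, and choose $\beta$ such that $p_{i,\alpha}$ is invertible for all $i$ and all $\alpha \geq \beta$. Define $X$, $Y_\alpha$, and $p_\alpha$ as pointwise colimits. Since $\Gamma$ is cocontinuous, $p_\alpha$ is invertible for $\alpha \geq \beta$. Let $Z$ be the universal set with a cocone $(Z_i \to Z)$ and maps $q_\alpha \colon \lim Y_\alpha \to Z$, for $\alpha \leq \beta$, such that each $q_\alpha$ is compatible with every $q_{i,\alpha}$ and satisfies $q_\alpha \circ \lim p_\alpha = q_\beta \circ \lim p_\beta$. This is a small colimit of small sets. For $\alpha > \beta$, put $q_\alpha = q_\beta \circ \lim(p_\beta p_\alpha^{-1})$. We obtain a bounded system $S$.

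Suppose that a family of maps between two systems commutes with all of the maps $p$ and with $q_\beta$. It then commutes with the common composite $q \circ \lim p$, and hence with $q_\alpha$ whenever $p_\alpha$ is invertible in the source. For families out of $S_i$ or $S$, it therefore suffices to check compatibility with $q_\alpha$ for $\alpha \leq \beta$. So the coprojections $S_i \to S$ are morphisms, and the definition of $Z$ says that they are colimiting in $\Sys$.

(3) For $s_e$, take $X = E(e, -)$, $Y_\alpha = \Gamma X$, and $Z = \lim \Gamma X$, with every $p_\alpha$ and $q_\alpha$ the identity. For $t_{\alpha,l}$, take $Y_\alpha = D(-, l)$ and $Z = \lim Y_\alpha$, with $q_\alpha$ the identity, and let $X$ and the other $Y_\beta$ be empty. For $r$, take $Z = 1$ and let everything else be empty. The last two are systems because $D$ is non-empty, so that a $D\op$-indexed diagram of empty sets has empty limit. The universal properties follow from the Yoneda lemma.
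\end{proof}

By the Yoneda lemma, we have functors $s \colon E\op \to \BB$ and $t_\alpha \colon D \to \BB$, and the structure maps of systems are represented by morphisms
\[
\mathsf p_\alpha(\varphi) \colon t_{\alpha,l} \to s_e \quad (\varphi \in F_l(e)),
\qquad\qquad
\mathsf q_\alpha \colon r \to \colim_{l} t_{\alpha,l}.
\]
The function $\mathsf p_\alpha \colon F_l(e) \to \BB(t_{\alpha,l}, s_e)$ is natural in $l$ and $e$.

\subsection{Interpreting systems}

We now interpret systems in a cocomplete category $A$ other than $\Set$. The point is that the maps $q_\alpha$ need only agree on those morphisms that can be formed using colimits of hom-sets.

\begin{definition}
An \emph{interpretation} in $A$ comprises functors $X \colon E \to A$ and $Y \colon D\op \to A$, where $Y$ has a limit; a natural transformation $p \colon \Gamma X \to Y$; an object $Z$; and a morphism $q_\alpha \colon \lim Y \to Z$ for each ordinal $\alpha$. Call a morphism $z \colon a \to \lim Y$ \emph{visible} if it is in the image of the function
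\[
\lim_l \big(F_l * A(a, X-)\big) \longrightarrow \lim_l A(a, Yl) \cong A(a, \lim Y)
\]
induced by $p$. We require that $q_\alpha z$ be independent of $\alpha$ for every visible $z$.
\end{definition}

Suppose that $D$ is $\Phi$-admissible and that $A$ and $\BB$ have a $\Phi$-tensor product. Each cocone $\gamma = (\gamma_l \colon a \otimes t_{\alpha,l} \to T)_{l \in D}$ in $A \otimes \BB$ gives a morphism
\[
\gamma^\sharp \colon a \otimes r \xrightarrow{a \otimes \mathsf q_\alpha} a \otimes \colim_l t_{\alpha,l} \cong \colim_l (a \otimes t_{\alpha,l}) \xrightarrow{\ \gamma\ } T.
\]
Interpretations allow us to distinguish these morphisms.

\begin{proposition}\label{evaluate}
In this situation, each interpretation in $A$ induces a functor $M \colon (A \otimes \BB)\op \to \Set$ sending $\Phi$-colimits to limits, with natural identifications
\[
M(a \otimes s_e) = A(a, Xe), \qquad M(a \otimes t_{\alpha,l}) = A(a, Yl), \qquad M(a \otimes r) = A(a, Z),
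\]
such that the following hold.
\begin{enumerate}
\item $M(a \otimes \mathsf p_\alpha(\varphi))$ is postcomposition with $Xe \xrightarrow{\varphi} F_l * X \xrightarrow{p} Yl$.
\item Let $\gamma$ be as above and let $x \in M(T)$. The elements $M(\gamma_l)(x)$ determine a morphism $z \colon a \to \lim Y$, and $M(\gamma^\sharp)(x) = q_\alpha z$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a \in A$, let $S_a$ have components $A(a, X-)$, $A(a, Y-)$ for every $\alpha$, and $A(a, Z)$, with structure maps induced by $p$ and $q_\alpha$. The condition on visible morphisms says that $S_a$ is a system. A cone in $\Sys$ that is limiting in each component is limiting, so $a \mapsto S_a$ sends small colimits to limits. By Lemma~\ref{systems}, the assignment $(a, b) \mapsto \Sys(b, S_a)$ is therefore a functor $A \times \BB \to \Set\op$ that is cocontinuous in each variable. Let $M$ be its extension to the tensor product. The identifications, (1), and (2) restate the definitions of $s$, $t$, $r$, $\mathsf p_\alpha$, and $\mathsf q_\alpha$.
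\end{proof}

\section{Classes of colimits with tensor products}\label{sec:shapes}

We first isolate a property of a shape that obstructs the existence of tensor products (Proposition~\ref{obstruction}). A non-sifted shape need not have this property, but we shall show how to build from it an admissible shape that does.

\subsection{Uniform positions}

\begin{definition}
Let $K$ be a small category. A \emph{position} of an object $i$ relative to an object $k$ is a connected component $[f, g]$ of the category of cospans $i \xrightarrow{f} \cdot \xleftarrow{g} k$. Thus $[f, g] = [hf, hg]$ for every $h$. The positions form a set $\Delta(i, k)$, which is symmetric and contravariant in its two arguments. We write $\delta_i = [1_i, 1_i]$. A \emph{uniform position} of an object $j$ is an element of $\lim_{l \in K\op} \Delta(j, l)$. The category $K$ is \emph{obstructed} if it is non-empty and none of its objects has a uniform position.
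\end{definition}

By definition, $K$ is \emph{sifted} when it is non-empty and every $\Delta(i, k)$ is a singleton (cf.~\cite{AR01}).

\begin{example}\label{examples-positions}
Neither foot of the span $\cdot \leftarrow \cdot \to \cdot$ has a uniform position, though its apex does. A uniform position of $j$ gives an arrow $j \to l$ in the fundamental groupoid of $K$, natural in $l$, which forces that groupoid to be equivalent to a point. Hence every non-empty category that is disconnected, or not simply connected, is obstructed. On the other hand, the category of finite sets and injections is not sifted, and yet each of its objects has a uniform position, given by disjoint unions.
\end{example}

Uniform positions may be moved in two ways. If $\sigma$ is a uniform position of $j$ and $f \colon j' \to j$ is a morphism, then $f^*\sigma$ is a uniform position of $j'$. If $\pi \colon K \to D$ and $\iota \colon D \to K$ satisfy $\pi\iota = 1$, then $l \mapsto \pi(\sigma(\iota l))$ is a uniform position of $\pi j$, which we call the \emph{projection} of $\sigma$.

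\begin{lemma}\label{sifted-criterion}
Let $D$ be a non-empty small category. Suppose that each $d \in D$ has a uniform position $\sigma$ with $\sigma(d) = \delta_d$. Then $D$ is sifted.
\end{lemma}

\begin{proof}
Every $\Delta(d, l)$ is non-empty. Given $f \colon i \to d$ and $g \colon k \to d$, we have
\[
[f, g] = f^* g^* \sigma(d) = f^* \sigma(k),
\]
which does not depend on $g$. By symmetry, it does not depend on $f$. So cospans from $i$ to $k$ with the same apex are equivalent. Any two apices admit a cospan, and so any two cospans from $i$ to $k$ are equivalent to cospans with the same apex.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{obstruction}
Let $K$ be an obstructed category. There are a locally presentable category $A$ and a cocomplete category $\BB$ that have no $\Phi$-tensor product, for any $\Phi$ such that $K$ is $\Phi$-admissible.
\end{proposition}

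\begin{proof}
Let $A$ be the category of triples $(U, V, m)$, comprising a presheaf $U$ on $K \times K$, a set $V$, and a function
\[
m \colon \colim_{k \in K\op} \lim_{l \in K\op} U(k, l) \to V.
\]
It is a comma category of accessible functors and has componentwise limits, so it is locally presentable. We suppress $m$ when it is unique. The functors sending a triple to $U(k, l)$ and to $V$ are represented by objects $u_{kl}$ and $v = (\varnothing, 1)$. The structure map $m$ is represented by a cone
\[
\mathsf m_k \colon v \to \colim_l u_{kl} \qquad (k \in K).
\]

Let $\BB$ be the test category for $D = K$, $E = (K \times K)\op$, and $F_i(i', j') = K(i, i')$. Then $(\Gamma X)(i) = \colim_{j \in K\op} X(i, j)$, and the morphisms $\mathsf p_{\alpha,ij} = \mathsf p_\alpha(1_i) \colon t_{\alpha,i} \to s_{ij}$ are natural in $(i, j) \in K \times K$.

Suppose that a $\Phi$-tensor product exists. As $K \times K$ is admissible, we may form $T = \colim_{i,j} (u_{ij} \otimes s_{ij})$. For each ordinal $\alpha$ and each $i \in K$, consider
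\[
\gamma_{\alpha,i} \colon v \otimes t_{\alpha,i}
\xrightarrow{\mathsf m_i \otimes 1} \Big(\colim_j u_{ij}\Big) \otimes t_{\alpha,i}
\cong \colim_j (u_{ij} \otimes t_{\alpha,i})
\xrightarrow{1 \otimes \mathsf p_{\alpha,ij}} \colim_j (u_{ij} \otimes s_{ij})
\to T.
\]
Because $\mathsf m$ is a cone and $\mathsf p_\alpha$ is natural, these form a cocone $\gamma_\alpha$. We claim that the morphisms $\gamma_\alpha^\sharp \colon v \otimes r \to T$ are pairwise distinct, contradicting local smallness.

Fix a cardinal $\lambda > 0$, and define objects of $A$ by
\[
X(i, j) = \big((k, l) \mapsto \Delta(i, k) \times \Delta(j, l),\ \varnothing\big),
\qquad
Y(i) = \big((k, l) \mapsto \Delta(i, k),\ 1\big),
\qquad
Z = (\varnothing, \lambda).
\]
The first is well defined because $\lim_l \Delta(j, l) = \varnothing$, so that the domain of its structure map is empty. The projections $X(i, j) \to Y(i)$ induce $p \colon \Gamma X \to Y$. By the symmetry of $\Delta$, we also have $\lim_i \Delta(i, k) = \varnothing$, and so $\lim Y = (\varnothing, 1) = v$. Let $q_\alpha \colon v \to Z$ pick out $\alpha$ when $\alpha < \lambda$, and $0$ otherwise.

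If $a \to v$ is visible, then $a$ maps to some $X(i, j)$, so its second component is empty. Its first component is empty because it maps to $v$. Thus $a$ is initial, and we have an interpretation. Let $M$ be the functor given by Proposition~\ref{evaluate}. The set
\[
M(T) = \lim_{i,j} A(u_{ij}, X(i, j)) = \lim_{i,j} \Delta(i, i) \times \Delta(j, j)
\]
contains the element $x = (\delta_i, \delta_j)_{i,j}$. The only endomorphism of $v$ is the identity, so $M(\gamma_\alpha^\sharp)(x) = q_\alpha$. Hence the $\gamma_\alpha^\sharp$ with $\alpha < \lambda$ are distinct, and $\lambda$ was arbitrary.
\end{proof}

\begin{remark}
When $K$ is discrete with two objects, $\gamma_\alpha^\sharp$ corresponds to the term
\[
q_\alpha\big(m_1(p_\alpha x_{11}, p_\alpha x_{12}),\ m_2(p_\alpha x_{21}, p_\alpha x_{22})\big).
\]
The equations of a system remove the dependence on $\alpha$ when $q_\alpha$ is applied directly to values of $p_\alpha$. Here the operations $m_1$ and $m_2$ of the other factor stand in between, and cannot be commuted out of the way.
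\end{remark}

\subsection{The dichotomy}

\begin{theorem}\label{non-existence}
Let $\Phi$ be a class of small categories with a member $D$ that is neither empty nor sifted. Suppose that at least one of the following holds.
\begin{enumerate}
\item Some object of $D$ has no uniform position.
\item $\omega$ is $\Phi$-admissible.
\item $D$ is countable and has finite hom-sets.
\end{enumerate}
Then there are a locally presentable category and a cocomplete category that have no $\Phi$-tensor product.
\end{theorem}

\begin{proof}
By Proposition~\ref{obstruction}, it suffices to find an obstructed admissible category $K$.

(1) Let $N$ be the set of objects of $D$ with no uniform position, and fix $d \in N$. If $l \in N$ and $l \to l'$, then $l' \in N$. So there is a functor $D \to \Cat$ with value $D$ on $N$ and value $1$ elsewhere, whose transition functors are identities and $d \colon 1 \to D$. Its Grothendieck construction $K$ is admissible. Explicitly, $K$ is the subcategory of $D \times D$ whose objects are the pairs $(l, e)$ with $l \in N$ or $e = d$, and whose morphisms $(f, g) \colon (l, e) \to (l', e')$ are those for which $l' \in N$ or $g = 1_d$. The two projections $K \to D$ have sections $l \mapsto (l, d)$ and $e \mapsto (d, e)$. A uniform position of $(l, e)$ would therefore project to uniform positions of both $l$ and $e$. But one of these two objects lies in $N$. So $K$ is obstructed.

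(2) By Lemma~\ref{sifted-criterion}, there is an object $d$ such that no uniform position of $d$ takes the value $\delta_d$ at $d$. Let $K$ be the subcategory of $D^\omega$ whose objects are the sequences that are eventually $d$, and whose morphisms are the sequences that are eventually $1_d$. It is the union of the chain of powers $D^n$, so it is admissible. Suppose that $j \in K$ has a uniform position $\sigma$. Let $o = (d, d, \dots)$, represent $\sigma(o)$ by a cospan $j \to \cdot \leftarrow o$, and choose a coordinate $n$ in which both legs are $1_d$. The $n$th projection $K \to D$ has a section that fills the other coordinates with $d$, and so sends $d$ to $o$. The resulting projection of $\sigma$ is a uniform position of $d$ with value $\delta_d$ at $d$, which is a contradiction. So $K$ is obstructed.

(3) By (1), we may assume that every object of $D$ has a uniform position. In particular, any two objects admit a cospan.

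We first show that no object $t$ receives a morphism from every object. Suppose that $t$ does. The finite monoid $D(t, t)$ has an idempotent $e$ in its minimal ideal, and $G = e\,D(t, t)\,e$ is then a group. Let $\sigma$ be a uniform position of $t$, and write $\sigma(t) = [u, v]$ with $u, v \in D(t, t)$. For every $g \in G$, uniformity gives
\[
(e^*\sigma)(t) = [ue, v] = [ue, vg] = [eue, (eve)g].
\]
Choosing $g$ with $(eve)g = eue$, we find that $(e^*\sigma)(t) = \delta_t$. For any $f \colon d \to t$, the uniform position $f^*e^*\sigma$ of $d$ then has value $[f, f] = \delta_d$ at $d$. By Lemma~\ref{sifted-criterion}, $D$ is sifted, contrary to assumption.

As $D$ is countable, there is a chain $d_0 \to d_1 \to \cdots$ such that every object maps to some $d_n$. Let $h(l)$ be the least $n$ for which $l$ maps to $d_n$. This defines a functor $h \colon D \to \omega$, which is unbounded by the previous paragraph. Each comma category $n/h$ is thus non-empty, and it is connected because any two of its objects admit a cospan. So $h$ is final, $\omega$ is admissible, and (2) applies.
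\end{proof}

\begin{corollary}\label{dichotomy}
Let $\Phi$ be a class of non-empty small categories. Suppose that $\omega \in \Phi$, or that every member of $\Phi$ is countable with finite hom-sets. The following are equivalent.
\begin{enumerate}
\item Any two locally small $\Phi$-cocomplete categories have a $\Phi$-tensor product.
\item The identity functor of $A \times B$ is a $\Phi$-tensor product, for all $A, B \in \PhiCOC$.
\item Every member of $\Phi$ is sifted.
\end{enumerate}
\end{corollary}

\begin{proof}
(2) trivially implies (1), and (1) implies (3) by Theorem~\ref{non-existence}. If $D$ is sifted, then $D$ is connected and its diagonal is final. A functor of two variables therefore preserves $D$-colimits if and only if it preserves them in each variable. So (3) implies (2).
\end{proof}

\begin{example}
By Example~\ref{examples-positions}, condition (1) of Theorem~\ref{non-existence} holds for the shapes of binary coproducts, pushouts, coequalisers, and quotients by a non-trivial group. If $\Phi$ contains any of these, then the pseudoalgebras for the free $\Phi$-cocompletion have no monoidal structure classifying the functors that are pseudomorphisms in each variable. The same is true if $\Phi$ contains the category of finite sets and injections, by condition (3).
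\end{example}

\section{Tensorable categories}\label{sec:tensorable}

In this section, $\Phi$ is the class of all small categories. Since tensor products do not always exist, we ask for the categories that never cause difficulty. The terminology is taken from the setting of monads~\cite{BGLS13}.

\begin{definition}
A cocomplete category is \emph{tensorable} if it has a tensor product with every cocomplete category. A cocomplete category $A_0$ is a \emph{retract of a presheaf category} if there are a small category $E$ and cocontinuous functors $A_0 \to PE \to A_0$ whose composite is isomorphic to the identity.
\end{definition}

\subsection{A sufficient condition}

\begin{proposition}\label{sufficient}
Let $A$ be cocomplete, and let $A_0$ be a retract of a presheaf category. If there is a faithful cocontinuous functor $U \colon A \to A_0$ with a left adjoint, then $A$ is tensorable.
\end{proposition}

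\begin{proof}
Composing $U$ and its left adjoint with the functors exhibiting the retract, we obtain cocontinuous functors $W \colon A \to PE$ and $V \colon PE \to A$, together with a counit $\epsilon \colon VW \Rightarrow 1$. Its components are epimorphisms because $U$ is faithful.

Let $B$ be cocomplete. The bicocontinuous functor $(a, b) \mapsto (Wa)(-) \cdot b$ extends to a cocontinuous functor $H \colon A \boxtimes B \to [E\op, B]$. In the other direction, we have the cocontinuous functor $H'(N) = \int^e V(ye) \boxtimes N(e)$. Then $H'H(a \boxtimes b) \cong VWa \boxtimes b$ naturally, so $\epsilon_a \boxtimes b$ extends to a natural transformation $\bar\epsilon \colon H'H \Rightarrow 1$. Since $- \boxtimes b$ preserves pushouts, $\bar\epsilon$ is an epimorphism at each $a \boxtimes b$. The objects at which it is an epimorphism are closed under small colimits, so it is an epimorphism everywhere. Consequently $H$ is faithful. As $[E\op, B]$ is locally small, so is $A \boxtimes B$.
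\end{proof}

\subsection{A necessary condition}

For the rest of the section, $A$ is locally presentable and $C \subseteq A$ is a small dense full subcategory. The nerve $R \colon A \to PC$ is fully faithful, with left adjoint $L \colon PC \to A$. We consider the following condition.
\begin{equation}\label{E}\tag{E}
\text{For each small diagram $F$ in $PC$, the comparison $L(\lim F) \to \lim LF$ is an epimorphism.}
\end{equation}

\begin{proposition}\label{necessary}
If $A$ is tensorable, then \eqref{E} holds.
\end{proposition}

\begin{proof}
We have $L1 \cong LR1 \cong 1$, which deals with the empty diagram. Let $F \colon D\op \to PC$ be non-empty, put $a = \lim LF$, and suppose that the comparison $\chi \colon L(\lim F) \to a$ is not an epimorphism. We show that $A$ has no tensor product with the test category $\BB(F)$, for which $E = C$.

Suppose that it has one, and put $T = \int^{c \in C} c \otimes s_c$. The morphisms
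\[
c \otimes t_{\alpha,l} \xrightarrow{c \otimes \mathsf p_\alpha(\varphi)} c \otimes s_c \to T \qquad (\varphi \in F_l(c))
\]
are compatible by the naturality of $\mathsf p_\alpha$. They induce a morphism
\[
\rho_{\alpha,l} \colon LF_l \otimes t_{\alpha,l} \cong \int^c F_l(c) \cdot (c \otimes t_{\alpha,l}) \longrightarrow T.
\]
Precomposing with the projections $a \to LF_l$ gives a cocone $\gamma_{\alpha,l} \colon a \otimes t_{\alpha,l} \to T$. We claim that the morphisms $\gamma_\alpha^\sharp \colon a \otimes r \to T$ are pairwise distinct.

Fix a cardinal $\lambda > 0$. Let $X \colon C \to A$ be the inclusion, let $Y = \Gamma X = LF$, and let $p$ be the identity. Let $Z$ be the wide pushout of $\lambda$ copies of $\chi$, with coprojections $q_\alpha \colon a \to Z$, and put $q_\alpha = q_0$ for $\alpha \geq \lambda$. There are two distinct morphisms out of $a$ that agree after precomposition with $\chi$. Using one of them on a single copy of $a$ and the other on the remaining copies, we see that the $q_\alpha$ with $\alpha < \lambda$ are distinct.

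For $c \in C$, we have $\lim_l (F_l * A(c, X-)) \cong (\lim F)(c)$, so every visible morphism $c \to a$ factors through $\chi$. Visible morphisms are closed under precomposition. By the density of $C$, the $q_\alpha$ therefore agree on all visible morphisms, and we have an interpretation.

Let $M$ be the functor given by Proposition~\ref{evaluate}. The set $M(T) = \int_c A(c, c)$ contains $x = (1_c)_c$. By Proposition~\ref{evaluate}(1), the endomorphism $M(\rho_{\alpha,l})(x)$ of $LF_l$ restricts along each coprojection $\varphi \colon c \to LF_l$ to $\varphi$, so it is the identity. Hence $M(\gamma_{\alpha,l})(x)$ is the projection $a \to LF_l$, and $M(\gamma_\alpha^\sharp)(x) = q_\alpha$ by Proposition~\ref{evaluate}(2). As $\lambda$ was arbitrary, the claim follows, contradicting local smallness.
\end{proof}

\subsection{Least epic subobjects}

We now assume \eqref{E} and recover from it the structure in Proposition~\ref{sufficient}. An \emph{epic subobject} is a monomorphism that is also an epimorphism. The difficulty is that such a morphism need not be invertible in $A$.

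\begin{lemma}\label{monic}
$L$ preserves small jointly monic families. In particular, $L$ preserves monomorphisms, and every comparison in \eqref{E} is an epic subobject.
\end{lemma}

\begin{proof}
Let $(\pi_i \colon N \to F_i)$ be jointly monic. Consider the diagram with two copies of $N$, each mapping to every $F_i$ by $\pi_i$. Its limit is $N$. The limit of its image under $L$ is the joint kernel pair of the $L\pi_i$, and the comparison is the diagonal. This is a split monomorphism, and an epimorphism by \eqref{E}, so it is invertible.
\end{proof}

The next construction is modelled on the left adjoint to the colimit functor of a continuous or totally distributive category~\cite{JJ82,LW12}. Here it is only a partial adjoint.

\begin{lemma}\label{least}
There are a functor $W \colon A \to PC$ and a natural transformation $\epsilon \colon LW \Rightarrow 1$ with the following properties.
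\begin{enumerate}
\item $\epsilon_a$ is the least epic subobject of $a$.
\item If $\epsilon_a$ is invertible, then $\psi \mapsto L\psi \circ \epsilon_a^{-1}$ is a bijection $PC(Wa, F) \cong A(a, LF)$ for every $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the comma category $a/L$ of pairs $(F, f \colon a \to LF)$. Choose a regular cardinal $\kappa$ such that $a$ is $\kappa$-presentable, and let $I \subseteq a/L$ be the essentially small full subcategory of pairs in which $F$ is $\kappa$-presentable. Each presheaf $F$ is the colimit of the canonical $\kappa$-filtered diagram of $\kappa$-presentable presheaves $F_i \to F$, and $A(a, LF) \cong \colim_i A(a, LF_i)$. This says that each $I/(F, f)$ is connected. So $I$ is an initial subcategory, and limits over $a/L$ are small limits. Define $Wa$ to be the limit of the projection $a/L \to PC$, with legs $\pi_f \colon Wa \to F$. For $g \colon a \to a'$, define $Wg$ by $\pi_{f} \circ Wg = \pi_{fg}$.

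Let $\iota_a \colon a \to LRa$ be the inverse of the counit. For each $(F, f)$, the unit of $L \dashv R$ and $Rf$ are morphisms
\[
(F, f) \longrightarrow (RLF, \iota_{LF} f) \longleftarrow (Ra, \iota_a)
\]
in $a/L$, and $L$ inverts the first. Every cone $(g_f \colon a' \to LF)$ therefore satisfies $g_f = f \circ \iota_a^{-1} g_{\iota_a}$. It follows that $a$, with legs $f$, is the limit of $(F, f) \mapsto LF$. Let $\epsilon_a \colon LWa \to a$ be the comparison, so that
\begin{equation}\label{legs}
f \circ \epsilon_a = L\pi_f.
\end{equation}
It is natural in $a$ by \eqref{legs}, and it is an epic subobject by Lemma~\ref{monic}.

(1) Let $m \colon b \to a$ be an epic subobject, and let $i_1, i_2 \colon Ra \to F$ be the cokernel pair of $Rm$. Since $LRm$ is an epimorphism, $Li_1 = Li_2$. So $i_1$ and $i_2$ are parallel morphisms out of $(Ra, \iota_a)$ in $a/L$, and $i_1 \pi_{\iota_a} = i_2 \pi_{\iota_a}$. A monomorphism of presheaves is the equaliser of its cokernel pair, so $\pi_{\iota_a}$ factors through $Rm$. By \eqref{legs}, $\epsilon_a$ factors through $m$.

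(2) By \eqref{legs}, the assignment $f \mapsto \pi_f$ is a section of the given function. Put $n = \epsilon_a^{-1}$. Each $\psi \colon Wa \to F$ is a morphism $(Wa, n) \to (F, L\psi \circ n)$ in $a/L$, so that $\pi_{L\psi \circ n} = \psi \pi_n$. Taking $\psi = \pi_f$ gives $\pi_f = \pi_f \pi_n$ for all $f$, whence $\pi_n = 1$. Thus $\pi_{L\psi \circ n} = \psi$, and the section is an inverse.
\end{proof}

Write $G = LW$, and let $A_0 \subseteq A$ be the full subcategory of objects at which $\epsilon$ is invertible. The composite $GGa \to Ga \to a$ is an epic subobject, so $Ga \in A_0$ by minimality. Since $\epsilon$ is natural and monic, $A_0$ is coreflective, with coreflector $G \colon A \to A_0$. In particular, $A_0$ is closed under colimits in $A$. The coreflector is faithful because $\epsilon$ is epic.

\begin{lemma}\label{cocontinuous}
The coreflector $G \colon A \to A_0$ is cocontinuous.
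\end{lemma}

\begin{proof}
Let $a = \colim a_i$ and $b = \colim Ga_i$, with coprojections $k_i \colon Ga_i \to b$. The induced morphism $g \colon b \to a$ is a colimit of epimorphisms, hence an epimorphism. It suffices to show that $g$ is monic. Indeed, $\epsilon_a$ then factors through $g$ by minimality, while $g$ factors through $\epsilon_a$ because $b \in A_0$, so the canonical morphism $b \to Ga$ is invertible.

Put $F' = \colim RGa_i$ and $F = \colim Ra_i$, and let $\varphi \colon F' \to F$ be induced by the $\epsilon_{a_i}$. We identify $L\varphi$ with $g$, and write $\eta \colon F' \to Rb$ for the transpose of $LF' \cong b$. Define a presheaf $Q$ on $C$ by $Q(c) = A(Gc, b)$. There are maps
\[
j \colon Rb \to Q, \quad x \mapsto x \circ \epsilon_c,
\qquad\qquad
\psi \colon F \to Q, \quad [x \colon c \to a_i] \mapsto k_i \circ Gx.
\]
The map $j$ is injective because each $\epsilon_c$ is epic. For $x \colon c \to Ga_i$, we have $G(\epsilon_{a_i} x) = x \epsilon_c$, by naturality and because $\epsilon_{a_i}$ is monic. Hence $\psi\varphi = j\eta$.

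It follows that $\eta$ identifies any two elements that $\varphi$ identifies, so it factors through the image $N$ of $\varphi$. Applying $L$ to this factorisation shows that $b \cong LF' \to LN$ is a split monomorphism. The morphism $LN \to LF \cong a$ is monic by Lemma~\ref{monic}. Their composite is $g$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{classification}
The following are equivalent for a locally presentable category $A$.
\begin{enumerate}
\item $A$ has a tensor product with every locally small cocomplete category.
\item Condition \eqref{E} holds for some, equivalently every, small dense full subcategory of $A$.
\item There is a faithful functor, with both a left and a right adjoint, from $A$ to a retract of a presheaf category.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{necessary}, (1) implies \eqref{E} for every $C$. By Proposition~\ref{sufficient}, (3) implies (1). Suppose that \eqref{E} holds for some $C$. The functor $G \colon A \to A_0$ is faithful and has a left adjoint. It is cocontinuous by Lemma~\ref{cocontinuous}, so it also has a right adjoint, as $A$ is locally presentable. By Lemma~\ref{least}(2), the restriction $W \colon A_0 \to PC$ is left adjoint to $GL \colon PC \to A_0$, and hence is cocontinuous. The functor $GL$ is cocontinuous too, and $GLWa = GGa \cong a$ naturally in $a \in A_0$. So $A_0$ is a retract of $PC$, which proves (3).
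\end{proof}

\begin{corollary}\label{balanced}
Let $A$ be a locally presentable category in which every epic subobject is invertible, such as a Grothendieck topos. Then $A$ is tensorable if and only if it is a retract of a presheaf category, in which case $L$ is continuous.
\end{corollary}

\begin{proof}
If $A$ is tensorable, then $A_0 = A$, and the comparisons in \eqref{E} are invertible by Lemma~\ref{monic}. The converse follows from Proposition~\ref{sufficient}.
\end{proof}

\begin{example}
\leavevmode
\begin{itemize}
\item The categories of preorders and of topological spaces are tensorable, by Proposition~\ref{sufficient} applied to their forgetful functors to $\Set$. So is every complete lattice, using the functor to $P\varnothing \simeq 1$.
\item The category of posets is not tensorable. Let $C$ consist of the non-empty finite posets, and let $F \in PC$ be obtained by gluing two copies of $y(0 < 1)$ along their endpoints, with opposite orientations. The map $y1 + y1 \to F$ is monic, but $L$ sends it to $1 + 1 \to 1$. This would contradict Lemma~\ref{monic}.
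\item A locally presentable category with a zero object is tensorable only if it is trivial. Indeed, (3) provides a faithful cocontinuous functor to a presheaf category. Every object maps to the initial object, and so is sent to the empty presheaf. Hence all parallel morphisms are equal, and every object is a zero object. This excludes pointed sets, groups, and modules over any non-zero ring.
\item The topos of sheaves on $\mathbb R$ is not tensorable. Let $a_n$ be the coproduct of the open intervals of length $1/n$, and let $N_n$ be the image of $Ra_n \to 1$, so that $LN_n \cong 1$. The map $\prod_n Ra_n \to \prod_n N_n$ is surjective. If $L$ were continuous, then $\prod_n a_n \to 1$ would be an epimorphism. But $\prod_n a_n$ has no section over any non-empty open set.
\end{itemize}
\end{example}

\section{Tensor products of complete categories}\label{sec:complete}

We end with a positive result for small classes of shapes. A presheaf on a locally small category is \emph{small} if it is a small colimit of representables. The small presheaves form a locally small category that is closed under small colimits. We shall use the theorem of Day and Lack that, on a complete locally small category, the small presheaves are also closed under small limits~\cite[\S3]{DL07}. The transfinite construction below is of the standard kind (cf.~\cite{Kel80}); our concern is that it preserves smallness.

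\begin{theorem}\label{complete}
Let $\Phi$ be a small set of small categories. Any two complete categories in $\PhiCOC$ have a $\Phi$-tensor product.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be two such categories. We show that the reflection into $\mathcal M$ (Theorem~\ref{kelly}) of a small presheaf on $A \times B$ is small. Every object of $A \boxtimes B$ is then a small presheaf, and so $A \boxtimes B$ is locally small.

For $D \in \Phi$ and a presheaf $X$ on $A \times B$, define presheaves on $[D, A] \times B$ by
\[
(NX)(a_\bullet, b) = X\Big(\colim_l a_l, b\Big),
\qquad\qquad
(N'X)(a_\bullet, b) = \lim_l X(a_l, b),
\]
with comparison $\theta_X \colon NX \to N'X$. Do the same in the second variable. We obtain a small set of triples $(N, N', \theta)$, and $X \in \mathcal M$ if and only if every $\theta_X$ is invertible.

The colimit functor $[D, A] \to A$ has a right adjoint. So does each evaluation functor, because $A$ is complete. Restriction along a functor with a right adjoint preserves representables, and hence small presheaves. Since $[D, A] \times B$ is complete, the theorem of Day and Lack shows that $N$ and $N'$ preserve small presheaves. Their left adjoints $\Sigma$ and $\Sigma'$ are respectively a left Kan extension and a small colimit of left Kan extensions, so they preserve small presheaves too. The same holds in the second variable.

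Define $X \to X^+$ by the following universal property. A map $X^+ \to Y$ is a map $g \colon X \to Y$ together with, for each triple, a map $d \colon N'X \to NY$ such that
\[
d \circ \theta_X = Ng, \qquad\qquad \theta_Y \circ d = N'g.
\]
By adjunction, $X^+$ is a small colimit of the presheaves $X$, $\Sigma N'X$, $\Sigma NX$, and $\Sigma' N'X$. It is therefore small when $X$ is. If $Y \in \mathcal M$, then $\theta_Y^{-1} \circ N'g$ is the unique choice of $d$, so every map $X \to Y$ extends uniquely to $X^+$.

Choose a regular cardinal $\kappa$ such that each $D \in \Phi$ has fewer than $\kappa$ morphisms. Iterate the construction from a small presheaf $X_0$, taking colimits at limit stages, to obtain a small presheaf $X_\kappa$. Both $N$ and $N'$ preserve the colimit $X_\kappa = \colim_{\beta < \kappa} X_\beta$. The two equations satisfied by the maps $d \colon N'X_\beta \to NX_{\beta+1}$ show, respectively, that $\theta_{X_\kappa}$ is injective and surjective. Hence $X_\kappa \in \mathcal M$, and $X_0 \to X_\kappa$ is the reflection.
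\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{complete} may be dropped. Theorem~\ref{non-existence} gives counterexamples for finite $\Phi$ in which one of the two factors is complete. The monads of~\cite{GS11,BGLS13} give counterexamples in which both factors are complete and $\Phi$ is the class of all small categories.
\end{remark}

\begin{thebibliography}{FGHW18}

\bibitem[AR94]{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem[AR01]{AR01} J.~Ad\'amek and J.~Rosick\'y. On sifted colimits and generalized varieties. \emph{Theory Appl. Categ.} 8 (2001).

\bibitem[AFG26]{AFG26} M.~Anel, M.~Fiore, and N.~Gambino. Symmetric 2-rigs: coexponentiability and cartesian closure. arXiv:2607.12683, 2026.

\bibitem[ASS25]{ASS25} N.~Arkor, P.~Saville, and A.~Slattery. Bicategories of algebras for relative pseudomonads. arXiv:2501.12510, 2025.

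\bibitem[Bir84]{Bir84} G.~J. Bird. \emph{Limits in 2-categories of locally-presented categories}. PhD thesis, University of Sydney, 1984.

\bibitem[Bou17]{Bou17} J.~Bourke. Skew structures in 2-category theory and homotopy theory. \emph{J. Homotopy Relat. Struct.} 12 (2017).

\bibitem[BGLS13]{BGLS13} N.~Bowler, S.~Goncharov, P.~B. Levy, and L.~Schr\"oder. Exploring the boundaries of monad tensorability on Set. \emph{Log. Methods Comput. Sci.} 9(3:22) (2013).

\bibitem[Bra21]{Bra21} M.~Brandenburg. Large limit sketches and topological space objects. arXiv:2106.11115, 2021.

\bibitem[DL07]{DL07} B.~J. Day and S.~Lack. Limits of small functors. \emph{J. Pure Appl. Algebra} 210 (2007).

\bibitem[Efi24]{Efi24} A.~I. Efimov. K-theory and localizing invariants of large categories. arXiv:2405.12169, 2024.

\bibitem[FGHW18]{FGHW18} M.~Fiore, N.~Gambino, M.~Hyland, and G.~Winskel. Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures. \emph{Selecta Math.} 24 (2018).

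\bibitem[GS11]{GS11} S.~Goncharov and L.~Schr\"oder. A counterexample to tensorability of effects. In \emph{Algebra and Coalgebra in Computer Science (CALCO 2011)}. Springer, 2011.

\bibitem[HP02]{HP02} M.~Hyland and J.~Power. Pseudo-commutative monads and pseudo-closed 2-categories. \emph{J. Pure Appl. Algebra} 175 (2002).

\bibitem[JJ82]{JJ82} P.~Johnstone and A.~Joyal. Continuous categories and exponentiable toposes. \emph{J. Pure Appl. Algebra} 25 (1982).

\bibitem[Kel80]{Kel80} G.~M. Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. \emph{Bull. Austral. Math. Soc.} 22 (1980).

\bibitem[Kel82]{Kel82} G.~M. Kelly. \emph{Basic Concepts of Enriched Category Theory}. Cambridge University Press, 1982.

\bibitem[LF11]{LF11} I.~L\'opez Franco. Pseudo-commutativity of KZ 2-monads. \emph{Adv. Math.} 228 (2011).

\bibitem[LW12]{LW12} R.~B.~B. Lucyshyn-Wright. Totally distributive toposes. \emph{J. Pure Appl. Algebra} 216 (2012).

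\bibitem[Sla23]{Sla23} A.~Slattery. Pseudocommutativity and lax idempotency for relative pseudomonads. arXiv:2304.14788, 2023.

\end{thebibliography}

\end{document}
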